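# Analytic rigidity of two-centre billiards at every energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baranzini and Terracini proved that a two-centre billiard is chaotic and analytically non-integrable at every energy $h\ge0$, provided that the table contains the segment between the centres and is not a confocal ellipse. We prove analytic non-integrability at every real energy, including energies at which the wall crosses or touches the zero-velocity curve. For $h\ge 0$ we show that the table need only contain the two centres. We also extend their symbolic dynamics to negative energies, down to an explicit threshold that is sharp for this coding.

## 1. Introduction

### Setting

A particle moves in the plane according to $\ddot x=\nabla U$, where
$$U=\frac{m_1}{r_1}+\frac{m_2}{r_2},\qquad r_i=|x-c_i|,\qquad m_1\ge m_2>0 .$$
We normalise $c_1=(-1,0)$ and $c_2=(1,0)$, and regularise collisions as usual.

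A *table* is a bounded domain $\Omega$ containing $c_1$ and $c_2$ whose boundary, the *wall*, is a regular simple closed $C^1$ curve. Reflection at the wall is elastic. The table is *confocal* if the wall is an ellipse with foci $c_1,c_2$. Put
$$\mu=m_1+m_2,\qquad f=\tfrac12(r_1+r_2),\qquad f_-=\min_{\partial\Omega}f,\qquad f_+=\max_{\partial\Omega}f .$$

Fix an energy $h\in\mathbb R$. The Hill region is $\mathcal H=\{h+U>0\}$, with the centres included. Let $M_h$ be the set of vectors of energy $h$ that are based on $\partial\Omega\cap\mathcal H$ and point strictly inwards. The billiard map $\mathcal B$ is defined at those vectors whose first return to the wall exists and is transversal. A *first integral* is a function $F$ on $M_h$ with $F\circ\mathcal B=F$ wherever $\mathcal B$ is defined. Nothing is assumed about the behaviour of $F$ near vectors tangent to the wall.

A *wall arc* is a component of $\partial\Omega\cap\mathcal H$. When $[c_1,c_2]\subset\Omega$, a wall arc is *accessible* if it borders a component of $\Omega\cap\mathcal H$ that meets $[c_1,c_2]$. All wall arcs are accessible if $\overline\Omega\subset\mathcal H$. The same holds at every energy if $\Omega$ is convex, because $U$ increases as one moves straight towards the nearest point of $[c_1,c_2]$.

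### Previous results

Confocal tables are integrable at every energy (Kozlov [4], Takeuchi–Zhao [8]). Baranzini and Terracini [1] conjectured that no other strictly convex table is. For a non-confocal table with $[c_1,c_2]\subset\Omega$ and for $h\ge0$, they proved:

* **(A)** $\mathcal B$ has an invariant set semiconjugate to the full shift on a countable alphabet, and compact invariant sets of arbitrarily large topological entropy.
* **(B)** If the wall is real-analytic, every real-analytic first integral is constant.

To my knowledge these are the best known results, and no rigidity theorem was available for $h<0$. The recent preprints [5] on the classical Birkhoff conjecture concern force-free billiards and are not used here.

### New results

**Theorem 1.** *Let $\Omega$ be a non-confocal table with real-analytic wall. Let $h\in\mathbb R$, and let $F$ be a real-analytic first integral on $M_h$.*

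*(a) If $[c_1,c_2]\subset\Omega$, then $F$ is constant over each accessible wall arc. There is no restriction on $h$.*

*(b) If $h>-\mu/(1+f_+)$, in particular if $h\ge0$, then $F$ is constant, whether or not $\Omega$ contains $[c_1,c_2]$.*

Part (a) gives the analytic form of the conjecture at each energy separately.

**Corollary.** *Let $\Omega$ be a convex table with real-analytic wall, and let $h$ be any one energy with $M_h\ne\emptyset$. Then $M_h$ carries a real-analytic first integral that is not locally constant if and only if $\Omega$ is confocal.*

**Theorem 2.** *Let $\Omega\supset[c_1,c_2]$ be a non-confocal table with $C^1$ wall, and put $h_*=-\mu/(1+f_-)<0$.*

*(a) If $h>h_*$, there is a $k_0$ such that every bi-infinite sequence of integers $k_i\ge k_0$ is realised by a billiard orbit whose $i$-th arc avoids $[c_1,c_2]$ and winds $k_i$ times around it. Periodic sequences are realised by periodic orbits, and conclusion (A) holds.*

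*(b) If $h>h_*$ and the wall is $C^{r+1}$, where $1\le r\le\infty$, there is an arc in $M_h$ along which every $C^r$ first integral has vanishing derivatives of all orders from $1$ to $r$.*

*(c) If $h\le h_*$, the billiard arcs that avoid $[c_1,c_2]$ have uniformly bounded winding. Thus the threshold for the coding in (a) is sharp.*

I do not prove positive entropy for $h\le h_*$. For merely smooth walls, neither chaos nor rigidity can hold at all energies. To see this, take a confocal ellipse lying partly outside $\overline{\mathcal H}$ and deform it only there.

The main new argument is in Section 5. At low energy, the separatrix used in [1] does not reach the wall, or does not exist. We consider instead the first level of Euler's integral that touches the wall. The wall cuts small holes in the neighbouring Liouville tori, and we continue $F$ analytically across these holes. This makes $F$ a function of Euler's integral, which forces the wall to be confocal.

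Tori tangent to a wall were studied perturbatively, for other impact systems, by Pnueli and Rom-Kedar [7]. The proof of Theorem 2(a) follows the idea of [1], namely to apply the Poincaré–Miranda theorem near a minimum of $f$. It does not need the negative curvature of the Jacobi metric used there.

## 2. Preliminaries

### 2.1 Separation of variables

Write $x=\cosh(\xi+i\eta)$ with $(\xi,\eta)\in\mathbb R\times\mathbb R/2\pi\mathbb Z$. This is a conformal double cover, branched over the centres, which identifies $(\xi,\eta)$ with $(-\xi,-\eta)$. We have $r_{1,2}=\cosh\xi\pm\cos\eta$ and $f=\cosh\xi$, and $[c_1,c_2]$ corresponds to $\xi=0$. We lift all objects to this cylinder.

With $\nu=m_1-m_2\in[0,\mu)$, put
$$V(\xi)=\mu\cosh\xi+h\cosh^2\xi,\qquad W(\eta)=\nu\cos\eta+h\cos^2\eta .$$
Then $V-W=r_1r_2(h+U)$. After the classical time change (see [1, §2]), the motion at energy $h$ without the wall is the *free flow* $\Psi^t$ of
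$$\ddot\xi=V'(\xi),\quad \ddot\eta=-W'(\eta)\qquad\text{on}\qquad \Sigma=\{\tfrac12(\dot\xi^2+\dot\eta^2)=V-W\}.$$
It preserves Euler's integral
$$G=V-\tfrac12\dot\xi^2=W+\tfrac12\dot\eta^2 .$$
Reflection in a confocal ellipse only changes the sign of $\dot\xi$, so it preserves $G$. This is the "if" part of the Corollary.

On the level $G=s$ we have $|\dot\xi|=a$ and $|\dot\eta|=b$, where
$$a(\xi,s)=\sqrt{2(V(\xi)-s)},\qquad b(\eta,s)=\sqrt{2(s-W(\eta))}.$$

Let $s_c=V(0)$ and $s_m=\max W$. Then
$$V(\xi)-s_c=(\cosh\xi-1)\bigl(\mu+h(1+\cosh\xi)\bigr).\tag{1}$$
In particular, if $V(\xi)\ge s_c$ for some $\xi\neq0$, then $h>-\mu/2$. Next,
$$h\ge-\mu/2\ \Longrightarrow\ s_m<s_c,\tag{2}$$
because in that case $s_c-W=\mu-\nu\cos\eta+h\sin^2\eta\ge\frac\mu2(1+\cos^2\eta)-\nu\cos\eta>0$.

Finally, suppose that $\xi_*>0$ and $V(\xi_*)\le s_c$. Then $h<0$ by (1), so $V$ is a strictly concave function of $\cosh\xi$. Hence
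$$V>V(\xi_*)\ \text{ on }(0,\xi_*),\qquad V'<0\ \text{ on }[\xi_*,\infty).\tag{3}$$

### 2.2 First integrals

Let $R$ denote reflection of velocities at the wall, and let $\iota$ denote reversal of velocities. We extend a first integral $F$ to outward vectors by $F\circ R=F$. It then takes equal values at the two ends of every free arc in $\Omega$ that meets the wall transversally at both ends.

The functions $F+F\circ\iota$ and $F\cdot(F\circ\iota)$ are also first integrals. If both are constant over a wall arc, so is $F$. **In proving Theorem 1 we may therefore assume that $F$ is even:** $F\circ\iota=F$.

**Lemma 1.** *Let the wall be analytic and non-confocal, and let $F$ be an even analytic first integral. If $dF\wedge dG=0$ on a non-empty open set of transversal vectors over a wall arc, then $F$ is constant over that arc.*

*Proof.* The inward and outward vectors over the arc form two connected surfaces, exchanged by $\iota$. So $dF\wedge dG=0$ on both. Applying $R$ gives $dF\wedge d(G\circ R)=0$. If $F$ is not constant, it follows that $dG\wedge d(G\circ R)\equiv0$.

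Parametrise a piece of the arc by $\theta$. Let $\beta(\theta)$ be the angle of its tangent with the $\xi$-axis, and let $\psi$ be the angle of the velocity with the tangent. Then $R$ is $\psi\mapsto-\psi$, and
$$2G=P-A\cos2\psi+C\sin2\psi,$$
where $P=V+W$, $A=(V-W)\cos2\beta$ and $C=(V-W)\sin2\beta$. The dependence of $G$ and $G\circ R$ reads
$$P'C\cos2\psi-A'C\cos^22\psi-AC'\sin^22\psi=0 .$$
Thus $P'C=A'C=AC'=0$.

Suppose that $C\ne0$ on an interval. There $P$ and $A$ are constant.

* If $A\ne0$, then $C$ is constant too. So $V-W$, $V$ and $\xi$ are constant, which gives $C=0$, a contradiction.
* If $A=0$, then $\eta=\pm\xi+c$ along the piece, and $V(\xi)+W(\pm\xi+c)$ is constant. By analyticity this holds for all real $\xi$. That is impossible, because $V$ is unbounded and $W$ is bounded.

Hence $C\equiv0$, so $\xi$ or $\eta$ is constant along the piece. By analyticity, $r_1+r_2$ or $r_1-r_2$ is constant on the whole wall. No level set of $r_1-r_2$ contains a simple closed curve. So the wall is confocal, a contradiction. ∎

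We also use the following **continuation principle**, which expresses that analytic continuation along paths inside a line is single-valued. Let $u$ be a continuous real function on a path-connected set $X$. Suppose that an analytic germ at $u(z)$ is assigned to each $z\in X$, in a locally consistent way. Then these are the germs of one analytic function on the interval $u(X)$. The same holds for germs in two variables $(u,\sigma)$ along a line $\sigma=s$.

## 3. Orbits near the separatrix

Assume that $[c_1,c_2]\subset\Omega$ and that the wall is non-confocal, and work in $\xi>0$. Let $\Gamma$ be a non-empty open subset of the wall, and put $\xi_*=\min_{\overline\Gamma}\xi$. In this section we assume that all minimum points lie in $\Gamma$ and that
$$V(\xi_*)>s_c .$$
For $\Gamma=\partial\Omega$ this says exactly that $h>h_*$.

By (1) and (2), we have $V>s_c$ on $(0,\xi_*]$, $V''(0)>0$ and $s_m<s_c$. So there are $\varepsilon,a_0,b_0>0$ such that, for $|s-s_c|\le\varepsilon$, we have $a\ge a_0$ near $\xi_*$ and $0<b\le b_0$. For $s_c<s\le s_c+\varepsilon$, an orbit descending from $\xi_*$ turns at a simple root $\zeta(s)>0$ of $V=s$. Moreover $\zeta(s)\to0$ as $s\downarrow s_c$.

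Let $Z$ be a component of the minimum set. It is a point or a proper closed arc of the ellipse $\xi=\xi_*$. Near $Z$, the set $\Gamma$ is a graph $\xi=w(\eta)$ over an open interval $I'$. Shrink $I'$ so that $|w'|<a_0/b_0$ and no point of $\overline\Gamma$ lies below this graph.

The function $w$ is not constant immediately beyond either end of $Z$. By the mean value theorem there is an interval $I=[x_-,x_+]\subset I'$, exceeding the projection of $Z$ by as little as we wish, with
$$w'(x_-)<0<w'(x_+).$$
We choose it so that $b_0(\max_Iw-\xi_*)/a_0<\operatorname{dist}(I,\partial I')$.

For $x\in I$, let $z^+(x,s)$ and $z^-(x,s)$ be the vectors at $(w(x),x)$ with velocities $(-a,b)$ and $(a,b)$ respectively. Define
$$E_k(x,y,s)=\int_{\zeta(s)}^{w(x)}\frac{d\xi}{a}+\int_{\zeta(s)}^{w(y)}\frac{d\xi}{a}-\int_x^{y+2\pi k}\frac{d\eta}{b}.$$
Since $a(\xi,s_c)=O(\xi)$ at $0$, we have, uniformly in $x,y\in I$,
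$$E_k\to+\infty\ \ (s\downarrow s_c,\ k\text{ fixed}),\qquad E_k\to-\infty\ \ (k\to\infty,\ s\text{ fixed}).\tag{4}$$

**Lemma 2.** *If $E_k(x,y,s)=0$, the free orbit of $z^+(x,s)$ first returns to $\overline\Gamma$ at $z^-(y,s)$. The arc is transversal at both ends, stays in $\xi>0$, and winds $k$ times. For any $x,y\in I$, such arcs exist for a sequence of levels $s\downarrow s_c$.*

*Proof.* The equation says that $\xi$ goes from $w(x)$ to $\zeta(s)$ and back to $w(y)$ in the time that $\eta$ takes to go from $x$ to $y+2\pi k$.

On the initial part, where $\xi\ge\xi_*$, the choice of $I$ keeps $\eta$ in $I'$. There $\xi-w(\eta)$ has derivative $-a-w'b<0$. The final part is symmetric, and the middle part lies in $\xi<\xi_*$. The last assertion follows from (4). ∎

### Proof of Theorem 2

Take $\Gamma=\partial\Omega$.

**(a)** The reflection law $Rz^-(x,s)=z^+(x,s')$ is equivalent to equality of tangential components, that is, to
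$$Q(x,s,s'):=\bigl(a(w(x),s)+a(w(x),s')\bigr)w'(x)+b(x,s)-b(x,s')=0 .$$
Decrease $\varepsilon$ so that $Q(x_-,s,s')<0<Q(x_+,s,s')$ for all $s,s'\in[s_c,s_c+\varepsilon]$. By (4), there is a $k_0$ such that $E_k(\cdot,\cdot,s_c+\varepsilon)<0$ for $k\ge k_0$. For each such $k$ there is a $\sigma_k\in(s_c,s_c+\varepsilon)$ with $E_k(\cdot,\cdot,\sigma_k)>0$.

Given integers $k_i\ge k_0$, consider the system
$$Q(x_i,s_{i-1},s_i)=0,\qquad E_{k_i}(x_i,x_{i+1},s_i)=0,\qquad x_i\in I,\quad s_i\in[\sigma_{k_i},s_c+\varepsilon].$$
The Poincaré–Miranda theorem says that a continuous map from a box in $\mathbb R^n$ to $\mathbb R^n$ has a zero if, for each $j$, its $j$-th component has opposite signs on the two $j$-th faces. It gives a periodic solution for each periodic sequence $(k_i)$. An arbitrary sequence is a limit of periodic ones, and a diagonal argument gives a solution for it. By Lemma 2, solutions are billiard orbits.

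Let $\Lambda\subset M_h$ be the invariant set formed by these orbits. Winding numbers of transversal arcs are locally constant. So the coding $\Lambda\to\{k\ge k_0\}^{\mathbb Z}$ is a continuous surjective semiconjugacy. The solutions with symbols in a given $N$-element alphabet form a compact set. It yields a compact invariant subset of $\Lambda$ with entropy at least $\log N$.

**(b)** By Lemma 2, for any $x,y\in I$ the function $s\mapsto F(z^+(x,s))-F(z^-(y,s))$ has zeros accumulating at $s_c$. Hence, for finite $j\le r$, the number
$$\gamma_j=\partial_s^jF(z^+(x,s))\big|_{s=s_c}=\partial_s^jF(z^-(y,s))\big|_{s=s_c}$$
is independent of $x$ and $y$.

Suppose that $\gamma_j\ne0$ for some $j\ge1$. By Taylor's formula, $F(z^+(x,s))\ne\gamma_0$ for all $x\in I$ and all $s\neq s_c$ in a fixed neighbourhood of $s_c$. Choose $x$ with $w'(x)$ non-zero but very small. Then $Rz^-(x,s_c)=z^+(x,s')$ with $s'$ in that neighbourhood, and $Q=0$ forces $s'\ne s_c$. But $F(z^+(x,s'))=F(z^-(x,s_c))=\gamma_0$, a contradiction.

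So all derivatives of $F$ of orders $1$ to $r$ vanish along the arc $z^+(I,s_c)$.

**(c)** Now $V(\xi_*)\le s_c$. By (3), every arc starting on the wall has $G\le V(\xi_*)$, and so has no turning point of $\xi$ in $(0,\xi_*)$. If it avoids $\xi=0$, it therefore stays in $\xi\ge\xi_*$. There $\ddot\xi$ is bounded above by a negative constant. Velocities are bounded over $\overline\Omega$, so the duration and the winding of the arc are uniformly bounded. ∎

## 4. Proof of Theorem 1(a): reduction

Let $F$ be even and analytic, and suppose that the conclusion fails. There are finitely many wall arcs, because $h+U$ is analytic on the wall. Let $\Gamma\neq\emptyset$ be the union of the accessible arcs over which $F$ is not constant. By Lemma 1, we reach a contradiction once we prove
$$dF\wedge dG=0\ \text{ on a non-empty open set of transversal vectors over }\Gamma.\tag{$*$}$$
The next lemma allows us to ignore the rest of the wall.

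**Lemma 3.** *(i) Let $q\in\Gamma$. Suppose that the coordinate segment $\eta=\mathrm{const}$ from $q$ to $\xi=0$ meets $\Gamma$ only at $q$, and does so transversally. Then it starts into $\Omega$.*

*(ii) Suppose that a free orbit leaves $\Gamma$ transversally into $\Omega$, and that its first return to $\overline\Gamma$ is transversal. Then $F$ has the same value at the two ends.*

*Proof.* (i) The potential $U$ increases along coordinate segments directed towards $\xi=0$. So our segment lies in $\mathcal H$, and $\mathcal H$ deformation retracts onto $\mathcal H\cap[c_1,c_2]$. The component $\mathcal H_0$ containing $q$ is therefore simply connected and meets $[c_1,c_2]$ in an interval.

The wall arc through $q$ is closed in $\mathcal H_0$, so it separates $\mathcal H_0$ into two sides. The coordinate segment lies on the side containing that interval. By accessibility, so does the adjacent component of $\Omega\cap\mathcal H$.

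(ii) The hypothesis is open in the initial vector. The non-transversal vectors over the wall form finitely many curves and points, so their orbits meet $M_h$ in a null set. By continuity we may assume that our orbit is not one of these.

Its first return to $\partial\Omega$ is then transversal. This return lies on an accessible arc, because an orbit that reaches $\partial\mathcal H$ simply retraces its path. Since $\mathcal B$ is a local diffeomorphism there, $F$ is not constant over that arc. Thus the first return to $\partial\Omega$ lies on $\Gamma$, and the claim follows from the invariance of $F$. ∎

Let $\xi_*=\min_{\overline\Gamma}\xi$, computed in $\xi>0$.

Suppose first that $V(\xi_*)>s_c$. By (1) and (2), the minimum points lie in $\mathcal H$, hence in $\Gamma$. Lemmas 2 and 3 show that, for all $x,y\in I$,
$$F(z^+(x,s))=F(z^-(y,s))$$
for a sequence $s\downarrow s_c$. By analyticity this holds for all $s$ near $s_c$. So $F(z^+(x,s))$ depends only on $s$, which proves $(*)$.

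## 5. Proof of Theorem 1(a): low energies

It remains to prove $(*)$ when $s_*:=V(\xi_*)\le s_c$. Now $h<0$, and (3) gives $G\le V\le s_*$ over $\overline\Gamma$.

We study the levels $s\in J=(s_*-\varepsilon,s_*)$, decreasing $\varepsilon$ finitely many times. On such a level, $\xi$ oscillates between simple turning points $\pm\xi_s$, and $\xi_s\downarrow\xi_*$ as $s\uparrow s_*$. We describe the constructions in $\xi>0$. They are repeated in $\xi<0$ by the covering symmetry.

### 5.1 Contact points

Call $q=(\xi_*,\eta_q)\in\overline\Gamma$ a *contact point*. There are finitely many, since $f$ is analytic and non-constant on the wall. Near $q$ the wall is an analytic graph $\xi=w(\eta)$, and one of the following holds at $q$:

* **(I)** $q\in\Gamma$, $W<s_*$, and $w'=0\le w''$.
* **(II)** $q\in\partial\mathcal H$, $W=s_*$, and $w'W'\le0$. Moreover $w'=0$ if $W'=0$.

Case (I) is clear. In case (II), we have $W<V<s_*$ along a branch of $\Gamma$ ending at $q$. Hence, along this branch,
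$$0<\xi-\xi_*\le\mathrm{const}\cdot\bigl(W(\eta_q)-W(\eta)\bigr).$$
This gives all the assertions, including the graph property.

Put $\rho=\xi-w(\eta)$. By Lemma 3(i), the table lies on the side $\rho<0$ of $\Gamma$ near $q$.

Let $\mathcal P$ be the finite set of points of $\{G=s_*\}$ over contact points. At $p\in\mathcal P$ we have $\dot\xi=0$. Also $\dot\eta\neq0$ in case (I), and $\dot\eta=0$ in case (II). In both cases
$$\dot\rho=0,\qquad\ddot\rho=V'-w''\dot\eta^2+w'W'<0 .$$

Choose disjoint flow boxes around the points of $\mathcal P$, with $\ddot\rho<0$ throughout each box and $\rho<0$ at its two ends. Let $N_p$ be the two-dimensional space of orbits in the box at $p$. The maximum of $\rho$ along each orbit defines an analytic function $\delta_p$ on $N_p$.

We may identify $N_p$ with the section $\dot\xi=0$. It has coordinates $(\eta,\dot\eta)$, and $G=V(\xi)$ on it. At $p$ we get
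$$d\delta_p=dG/V'-w'\,d\eta .$$
This is always a multiple of $dG$. Indeed, if $w'\ne0$, then we are in case (II) and $dG=W'd\eta\ne0$.

Call $p$ *ordinary* if $d\delta_p\ne0$ at $p$, and *special* otherwise. Special points occur exactly in case (II) with $w'V'=W'$, that is, where the wall is tangent to $\partial\mathcal H$.

Let $p$ be ordinary. Then $dG\neq0$ at $p$, and $C_p=\{\delta_p=0\}$ is a regular analytic curve tangent to $\{G=s_*\}$. Near the contact point, every wall point with $V\ge W$ belongs to $\overline\Gamma$. So $G<s_*$ on $C_p\setminus\{p\}$. Consequently $C_p$ meets each level $s\in J$ in exactly two points.

### 5.2 Holes

For each contact point $q$, take a short closed interval $I_q$ over which the graph of $w$ is a neighbourhood of $q$ in $\overline\Gamma$. The *holes* of level $s$ are the components of the sets
$$\{G=s,\ \eta\in I_q,\ \rho\ge0\}.$$
They are compact and accumulate only on $\mathcal P$ as $s\uparrow s_*$. For $s\in J$, they lie in the flow boxes and contain all points of $\{G=s\}$ over $\overline\Gamma$.

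At an endpoint of $I_q$, either $w>\xi_s$ or $W=s_*>s$. So no hole reaches an endpoint, and the boundary of each hole lies over $\Gamma$. Call a hole ordinary or special according to its point $p$.

Consider the vectors tangent to $\Gamma$ along a half-branch issuing from a contact point $q$. For them $G=V\sin^2\beta+W\cos^2\beta$, with $\beta$ as in Lemma 1. This expression is analytic on the wall at $q$. It equals $s_*$ at $q$ and is smaller along the half-branch. Its derivative is therefore non-zero at the points of the half-branch near $q$.

Hence the tangent vectors over $\Gamma$ on the level $s\in J$ form finitely many analytic families $z_j(s)$. We call them *tangency points*. Each family converges to a point of $\mathcal P$ as $s\uparrow s_*$.

At $z_j(s)$ the velocity is non-zero. So $\Sigma$ projects submersively to the cylinder there, and $d\delta_p=d\rho\ne0$. The curve $\{\delta_p=0\}$ is traced by the orbits of the points $z_j(s)$, so it is transverse to the levels of $G$. Thus the restriction of $\delta_p$ to a level has a simple zero there.

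Since $\rho$ is strictly concave along orbits, **each hole is a closed disc with exactly two tangency points.** These divide its boundary into two open arcs transverse to the flow. Orbits enter through the *front* and leave through the *back*.

Near an ordinary point $p$ there is exactly one hole. Its projection to $N_p$ is the arc of $\{G=s\}$ between the two points of $C_p$.

### 5.3 The tori

We may assume that $J$ contains no critical value of $W$. Let $T_s$ be the component of $\{G=s\}$ containing $z_1(s)$. These components form an analytic family of tori. Each is the product of a periodic $\xi$-orbit and a periodic $\eta$-orbit, with periods $\tau_1(s)$ and $\tau_2(s)$. From now on we consider only the holes in $T_s$.

**Lemma 4.** *The ratio $\tau_1/\tau_2$ is not constant.*

Much more is known about this ratio; see Dullin–Montgomery [2] and Pinzari [6]. We give a direct proof of what we need.

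*Proof.* The function $W$ is strictly concave in $\cos\eta$, so its critical points are global maxima or strict local minima. The family of $\eta$-orbits therefore continues analytically as $s$ moves from $J$ towards $s_m$, and $\tau_2\to\infty$ in the limit. It suffices to show that $\tau_1$ continues analytically along the same interval, up to and including $s_m$. This is clear if $s_m<s_c$.

Otherwise $h<-\mu/2$, by (2). For $s<\mu^2/(4|h|)$, the roots $v_\pm$ of $\mu v+hv^2=s$ are analytic in $s$ and satisfy
$$v_-<\frac{\mu}{2|h|}<\min(1,v_+).$$
Substituting $\cosh\xi=v=\cos^2\phi+v_+\sin^2\phi$ in $\tau_1=4\int_0^{\xi_s}d\xi/a$ gives
$$\tau_1=\frac{8}{\sqrt{2|h|}}\int_0^{\pi/2}\frac{d\phi}{\sqrt{(v+1)(v-v_-)}} .$$
The right side is analytic for all $s<\mu^2/(4|h|)$. Finally, $s_m\le\nu^2/(4|h|)<\mu^2/(4|h|)$. ∎

Let $t_1,t_2$ be time parameters on the two periodic orbits, chosen analytically in $s$. They are coordinates on the universal cover of $T_s$, in which the flow is $\partial_{t_1}+\partial_{t_2}$. Lifted orbits are labelled by
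$$u=t_2-t_1 .$$
Deck transformations shift $u$ by $n_2\tau_2-n_1\tau_1$, with $n_1,n_2\in\mathbb Z$. The *shadow* of a lifted hole $D$ is the interval $u(D)$.

Call two lifted families of tangency points *linked* if their $u$-coordinates agree for all $s\in J$. By Lemma 4, there are only finitely many linked pairs up to deck transformations.

Call $s\in J$ *generic* if both of the following hold:

* $\tau_1(s)/\tau_2(s)$ is irrational;
* any two lifted tangency points with the same $u$ at level $s$ belong to linked families.

By analyticity, all but countably many $s\in J$ are generic.

### 5.4 Orbits tangent to the wall more than once

**Lemma 5.** *Let $z(s)$ and $z'(s)$ be linked families, with limits $p,p'\in\mathcal P$. Then the time $t(s)$ from $z(s)$ to $z'(s)$ has a finite limit $t_*$ as $s\uparrow s_*$. If $p$ is ordinary, so is $p'$, and the two lifted holes have the same shadow for $s$ near $s_*$.*

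*Proof.* At least one of the two separated motions is still a regular periodic motion at level $s_*$. If $s_*<s_c$, this is the $\xi$-motion. If $s_*=s_c$, it is the $\eta$-motion, by (1) and (2).

The time $t(s)$ is the phase difference of $z(s)$ and $z'(s)$ in this motion. It converges modulo the period and is continuous in $s$, so it converges.

The map $\Psi^{t_*}$ now identifies the germs of $N_p$ and $N_{p'}$. It preserves $G$ and takes the orbit of $z(s)$ to that of $z'(s)$. Let $p$ be ordinary. Then $\delta_{p'}$ vanishes on one half of the analytic curve $C_p$, and hence on all of it.

Suppose that $p'$ is special. Since $dG\ne0$ at $p'$, we have $W'\ne0$ there. Use the times $t_1,t_2$ measured from $p'$ as coordinates on $\{G=s_*\}$. Since $w'=W'/V'$, we find
$$\rho=\tfrac12V'\,t_1^2+\tfrac12\frac{W'^2}{V'}\,t_2^2+O(|t|^3).$$
The quadratic part is negative definite. So the Hessian of $\delta_{p'}$ at its critical point $p'$ is negative in the direction of $\{G=s_*\}$. This is also the direction of $C_p$, which contradicts the vanishing of $\delta_{p'}$ on $C_p$.

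Thus $p'$ is ordinary and $C_{p'}=C_p$. Both holes project to the arc of $\{G=s\}$ cut off by this curve, so their shadows agree. ∎

Shrink $J$ so that the conclusion holds for all linked pairs.

For generic $s$, a *connection* is an orbit segment in $T_s$ that joins two tangency points and is otherwise disjoint from the holes. Let $K\subset T_s$ be the union of the holes and the connections. It is a finite union of discs and arcs. By Lemma 5, the holes in any one component of $K$ are all ordinary or all special. We call the component ordinary or special accordingly.

**Lemma 6.** *If $J$ is short enough and $s\in J$ is generic, then:*

*(i) the ordinary components of $K$ are covered by finitely many disjoint closed discs whose boundaries avoid $K$;*

*(ii) some non-contractible loop in $T_s$ avoids all special components.*

*Proof.* (i) In a connected lift of an ordinary component, all holes have the same shadow. No non-trivial deck transformation preserves a shadow. So every loop in the component is contractible in $T_s$.

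Take disjoint thin regular neighbourhoods of the components of $K$. The neighbourhood of an ordinary component lifts homeomorphically to the plane. Its outer boundary bounds a disc in $T_s$ containing the component. These discs have disjoint boundaries, so they are nested or disjoint. Keep the maximal ones.

(ii) We may assume that there is a special hole. Then $s_*\le s_m$, and so $s_*<s_c$ by (1) and (2). By Lemma 5, as $s\uparrow s_*$ the special components accumulate only on a fixed finite union $Y$ of compact orbit segments through special points.

If $s_*=s_m$, then on each of these orbits $\eta$ rests at a maximum of $W$. Take a $\xi$-cycle of $T_s$ with $\eta$ fixed at the bottom of its potential well.

If $s_*<s_m$, the tori $T_s$ converge smoothly to a torus $T_{s_*}\supset Y$ with linear flow. If this flow is periodic, take a closed orbit disjoint from $Y$. Otherwise $Y$ is a finite union of disjoint arcs and points, and its complement again contains a non-contractible loop. In both cases the loop persists in the nearby tori. ∎

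### 5.5 A lemma on grazing

Use $(u,\sigma)$, with $\sigma=G$, as coordinates on the space of lifted orbits. Let $D$ be a lifted hole of level $s$. Its front is transverse to the flow. So the values of $F$ near the front define an analytic function $g^-(u,\sigma)$ near $\operatorname{int}u(D)\times\{s\}$. The back defines $g^+$ in the same way.

**Lemma 7.** *If $g^-$ and $g^+$ both continue analytically to the same endpoint of $u(D)\times\{s\}$, then $g^+=g^-$.*

*Proof.* Regard $g^\pm$ as functions on $\Sigma$ near the corresponding tangency point. On the surface $\{\rho=0\}$, take a small coordinate square $(\theta,\psi)$ centred at that point. As in Lemma 1, $\psi$ is the angle with the tangent, and $R$ is $\psi\mapsto-\psi$.

By the identity theorem, $F=g^-$ on the outward half of the square and $F=g^+$ on the inward half. Since $F\circ R=F$, we have $g^+\circ R=g^-$ on one half, and hence on the whole square. Thus $g^+-g^-$ is odd in $\psi$.

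Suppose that it is not identically zero. Since $d\delta_p\ne0$ at the tangency point, we can write $g^+-g^-=\delta_p^{\,k}e$ on the orbit space. Here $k\ge0$, and $e$ is analytic and does not vanish identically on $\{\delta_p=0\}$.

On the square, $\dot\rho$ has a simple zero along $\psi=0$, and $\ddot\rho<0$. So $\delta_p$ equals $\psi^2$ times a non-vanishing function. Therefore
$$g^+-g^-=\psi^{2k}\bigl(e_0(\theta)+O(\psi)\bigr),\qquad e_0\not\equiv0 .$$
This is not odd in $\psi$, a contradiction. ∎

### 5.6 Continuation across the holes

Fix a generic $s\in J$. Every half-orbit is dense in $T_s$.

**Step 1: transport $F$ to $T_s\setminus K$.** Let $z\in T_s\setminus K$. Follow its orbit forwards and backwards until it first meets a hole. Since $z$ is not on a connection, at least one of the two meetings is transversal. Transporting $F$ from there along the flow gives a germ at $z$ of an analytic first integral of the free flow on $\Sigma$.

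If both meetings are transversal, the two germs agree, by Lemma 3(ii). A transversal first meeting persists when $z$ moves slightly. So we obtain a locally consistent family of germs $\Phi$ on $T_s\setminus K$. On the universal cover, these are germs of functions of $(u,\sigma)$.

**Step 2: fill in the ordinary holes.** Let $\Delta$ be a lift of one of the discs of Lemma 6(i). By the continuation principle, the germs along $\partial\Delta$ come from one analytic function near $u(\partial\Delta)\times\{s\}$. Since $u(\partial\Delta)=u(\Delta)$, we can use this function to redefine $\Phi$ throughout the disc.

After doing so for every disc, $\Phi$ is defined and locally consistent on $T_s\setminus K'$. Here $K'$ is the union of the components of $K$ outside the discs. All of them are special.

**Step 3: cross the special holes.** Call a germ *complete* if it continues analytically along the whole line $\mathbb R\times\{s\}$. One circuit of the loop of Lemma 6(ii) changes $u$ by a non-zero amount. So the germs of $\Phi$ on and near this loop are complete.

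Start near the loop, at a point whose orbit contains no tangency point, and follow the lifted orbit forwards. Its germ $g(u,\sigma)$ does not change until the orbit enters a hole $D$ of $K'$. For this hole, $g^-=g$ is complete.

The hole $D$ is special, so its contact point lies on $\partial\mathcal H$ and has no point of level $s$ over it. The connected boundary of $D$ therefore lies over a single half-branch of $\Gamma$. Over this half-branch there are exactly two tangent vectors of level $s$, and they are opposite. They are the two tangency points of $D$, so $\iota$ maps this hole to itself.

The lift of $\iota$ preserving $D$ reverses both time parameters. It therefore acts on orbits by $u\mapsto c(\sigma)-u$, with $c$ analytic. It also exchanges the front and the back. Since $F$ is even,
$$g^+(u,\sigma)=g^-(c(\sigma)-u,\sigma).$$
Thus $g^+$ is complete too, and Lemma 7 gives $g^+=g^-$. The orbit leaves $D$ carrying the same germ $g$.

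By induction, the value of $\Phi$ is constant along the part of this half-orbit outside $K'$. The half-orbit is dense, so the value of $\Phi$ is constant on $T_s\setminus K'$.

**Step 4: conclude.** On the non-empty open subset of $T_s$ outside $K$ and the discs, $\Phi$ was obtained by transporting $F$. So $F$ is constant along some arc of transversal vectors over $\Gamma$ contained in $\{G=s\}$. Along this arc, $dF\wedge dG=0$. This holds for uncountably many $s$.

The zero set of a non-zero analytic function on a connected surface is a countable union of points and connected analytic arcs. On each such arc, $G$ is constant or has discrete fibres. Such a zero set can therefore contain arcs from only countably many levels of $G$. Hence $dF\wedge dG$ vanishes on an open set. This proves $(*)$, and with it Theorem 1(a) and the Corollary. ∎

## 6. Proof of Theorem 1(b)

Let $F$ be even and analytic. Define $\xi_+>0$ by $\cosh\xi_+=f_+$, and let $\widehat\Omega$ be the preimage of $\Omega$ in the $(\xi,\eta)$-plane $\mathbb R^2$. Since $f$ is convex, $\widehat\Omega$ lies in the strip $|\xi|\le\xi_+$.

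By (1) and (2), we have $V>s_c>s_m$ for $0<|\xi|\le\xi_+$. In particular, the whole wall is a single wall arc.

The set $\widehat\Omega$ is connected. Indeed, $\Omega$ is a Jordan domain containing both centres, so $\pi_1(\Omega\setminus\{c_1,c_2\})$ maps onto $\pi_1(\mathbb R^2\setminus\{c_1,c_2\})$.

For $s\in(s_m,s_c)$, the integral curves of $X_s=(a,b)$ are free orbits, and they cross the strip in finite time. They are the level curves of
$$u(\xi,\eta,s)=\int_0^\eta\frac{d\eta}{b}-\int_0^\xi\frac{d\xi}{a}.$$
Direct differentiation gives
$$X_s(\partial_su)=-a^{-2}-b^{-2}<0.\tag{5}$$

**For all but countably many $s$, no integral curve is tangent to $\partial\widehat\Omega$ twice.** Tangencies satisfy $V\sin^2\beta+W\cos^2\beta=s$. The left side is an analytic function on the wall, so it has finitely many critical values. Between these values, the tangencies form countably many analytic families $q_j(s)$.

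At a tangency, $u(\cdot,s)$ is stationary along the wall. Hence
$$\frac{d}{ds}\,u(q_j(s),s)=(\partial_su)(q_j(s),s).$$
If two different tangencies lie on one curve, (5) shows that the difference of their $u$-values has a simple zero in $s$. This proves the claim.

Fix a non-exceptional $s$. Every maximal arc of $X_s$ in $\widehat\Omega$ has at least one transversal end. If both ends are transversal, $F$ has the same value at both. Transporting $F$ from a transversal end therefore defines an analytic function on $\widehat\Omega$. It is $2\pi$-periodic in $\eta$ and is locally a function of $u$.

By the continuation principle, this function equals $g_s(u)$ for a single function $g_s$ on $\mathbb R$. The function $g_s$ has period $\tau(s)=\int_0^{2\pi}d\eta/b$.

Parametrise $\partial\widehat\Omega$ by $q_-(x)$ near a point with $\xi=-\xi_+$, and by $q_+(y)$ near a point with $\xi=\xi_+$. Near these two points, $X_s$ is defined and transversal to the wall for all $s$ in a full neighbourhood of $s_c$. Let $F_-(x,s)$ and $F_+(y,s)$ be the values of $F$ on these vectors. Both are analytic across $s=s_c$.

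For $s<s_c$ put
$$\Theta(x,y,s)=\frac{u(q_-(x),s)-u(q_+(y),s)}{\tau(s)} .$$
We have shown that $F_-(x,s)=F_+(y,s)$ whenever $\Theta\in\mathbb Z$ and $s$ is not exceptional. Transversality gives $\partial_y\Theta\ne0$, so by continuity the same holds for the exceptional $s$.

As $s\uparrow s_c$ we have $\Theta\to+\infty$, because $\tau$ stays bounded and $a(\xi,s_c)=O(|\xi|)$ at $\xi=0$. So for each $x,y$, the equality $F_-(x,s)=F_+(y,s)$ holds along a sequence $s\uparrow s_c$. By analyticity it holds for all $s$ near $s_c$.

Thus $F_-$ depends only on $s$, which means that $dF\wedge dG=0$ on an open set. By Lemma 1, $F$ is constant. ∎

## References

1. S. Baranzini and S. Terracini, *Analytic rigidity and symbolic dynamics for two-centre billiards*, arXiv:2609.02310 (2026).
2. H. R. Dullin and R. Montgomery, *Syzygies in the two center problem*, arXiv:1509.05220.
3. W. Kulpa, *The Poincaré–Miranda theorem*, Amer. Math. Monthly 104 (1997). (This is the theorem stated and used in Section 3.)
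4. V. V. Kozlov, *Some integrable extensions of Jacobi's problem of geodesics on an ellipsoid*, J. Appl. Math. Mech. 59 (1995).
5. OpenAI, *Continuous phase foliations create analytic caustic collars* and *Rigidity of smooth billiards with a continuous caustic collar*, preprints, github.com/openai/math (2026).
6. G. Pinzari, *Proof of a conjecture by H. Dullin and R. Montgomery*, arXiv:2209.07097.
7. M. Pnueli and V. Rom-Kedar, *Near tangent dynamics in a class of Hamiltonian impact systems*, arXiv:2110.11637.
8. A. Takeuchi and L. Zhao, *Conformal transformations and integrable mechanical billiards*, Adv. Math. (2024), arXiv:2110.03376.
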